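\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\SPH}{\mathsf{SPH}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Lim}{\mathsf{lim}}
\newcommand{\fo}[1]{{}^{1}#1}
\newcommand{\leW}{\le_{\mathrm{W}}}
\newcommand{\ltW}{<_{\mathrm{W}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\leC}{\le^{*}_{\mathrm{W}}}
\newcommand{\nleC}{\not\le^{*}_{\mathrm{W}}}
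\newcommand{\rk}{\operatorname{rk}}

\title[The first-order part of Ramsey's theorem]{The first-order part of Ramsey's theorem for a fixed number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first-order parts, in the Weihrauch degrees, of Ramsey's theorem $\RT^n_k$ and of its stable version $\SRT^n_k$, for fixed $n,k\ge 2$. We prove that they coincide if and only if $n\ge 5$, which answers a question of Sold\`a and Valenti. For $n\ge 5$ the two theorems are themselves Weihrauch equivalent. We also prove that neither first-order part is equivalent to a problem with analytic domain, so that neither has a closed form in terms of the usual choice principles on the natural numbers and their jumps. Instead, each is stratified by a strictly increasing $\omega_1$-chain of problems of Paris--Harrington type.
\end{abstract}

\maketitle
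\tableofcontents

\section{Introduction}

One way to measure a computational problem $f$ is to ask which questions with numerical answers can be settled by a single application of $f$. Among these questions there is a hardest one, the \emph{first-order part} $\fo f$. It was introduced by Dzhafarov, Solomon and Yokoyama \cite{DSY} by analogy with the first-order part of a theorem in reverse mathematics. For many familiar problems it is a choice principle. For instance \cite{SV,BR,GPV},
\begin{gather*}
\fo{(\WKL^{(n)})}\eqW(\Ch_2^*)^{(n)},\qquad \fo{(\Lim^{(n)})}\eqW\Ch_\N^{(n)},\\
\fo{\RT^1_k}\eqW\Ch_k',\qquad \fo{\Ch_{\N^\N}}\eqW\boldsymbol{\Sigma}^1_1\text{-}\Ch_\N .
\end{gather*}

For Ramsey's theorem with $k\ge2$ colors in dimension $n\ge 2$, only bounds have been available. Sold\`a and Valenti \cite[Sec.\ 7.1]{SV} proved that
\[ \Ch_k^{(n)}\ltW \fo{\SRT^n_k}\leW\fo{\RT^n_k}\ltW(\Ch_2^*)^{(n)}. \]
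They showed that the middle reduction is strict for $n=2$, and asked whether it can be reversed for $n>2$ \cite[Sec.\ 8]{SV}. Our first result answers this question. The answer changes at dimension five.

\begin{theorem}\label{thm:A}
For $n,k\ge 2$ the following are equivalent:
\begin{enumerate}
\item $n\ge 5$;
\item $\RT^n_k\eqW\SRT^n_k$;
\item $\fo{\RT^n_k}\leW\fo{\SRT^n_k}$.
\end{enumerate}
\end{theorem}

Our second result explains why the gap between the outer bounds has not been closed. Let $\PH^n_k$ be the following problem: given a coloring and a well-founded tree of finite sets, find a set outside the tree that is an initial segment of an infinite homogeneous set, together with the color of that set. It is easy to see that $\PH^n_k\eqW\fo{\RT^n_k}$. Let $\PH^n_k(\alpha)$ be its restriction to trees of rank at most $\alpha$. We say that a problem has \emph{analytic domain} if the names of its instances form an analytic set.

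\begin{theorem}\label{thm:B}
Let $n,k\ge 2$.
\begin{enumerate}
\item The problems $\PH^n_k(\alpha)$, for $\alpha<\omega_1$, have Borel domain and form a strictly increasing chain below $\fo{\RT^n_k}$.
\item Every problem with analytic domain that is reducible to $\fo{\RT^n_k}$ is reducible to some $\PH^n_k(\alpha)$.
\item No problem $g$ with analytic domain satisfies $\fo{\SRT^n_k}\leW g\leW\fo{\RT^n_k}$.
\end{enumerate}
Items (1) and (2) also hold with stable colorings throughout. All three items hold for continuous Weihrauch reducibility as well.
\end{theorem}

All the first-order parts listed above, even that of $\Ch_{\N^\N}$, are represented by problems with analytic domain. By Theorem~\ref{thm:B}, no description of this kind exists for the total arithmetical problem $\RT^2_2$.

After fixing notation (Section~\ref{sec:background}), we prove in Section~\ref{sec:collapse} that stability is no restriction from dimension five on. Section~\ref{sec:schemes} develops a method for refuting reductions to Ramsey's theorem for pairs. We apply it to triples and quadruples in Section~\ref{sec:low}, completing the proof of Theorem~\ref{thm:A}, and to the transfinite hierarchy in Section~\ref{sec:hierarchy}.

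\subsection{Related work}

Brattka and Rakotoniaina \cite{BR} proved that $\RT^n_k$ and $\SRT^n_k$ have the same parallelization, and that $\RT^n_k\leW\RT^{n-1}_k*\WKL'$. We show that this bound is exact for $n\ge 4$. The closest predecessor of our Lemma~\ref{lem:absorb} is their product theorem \cite[Thm.\ 3.24]{BR}, which combines two instances at the price of an extra color. Bounds for the first-order part with unboundedly many colors appear in \cite[Thm.\ 4.5]{DSY}.

Our negative results use several known ideas. Sequences of finite blocks and their transversals come from Seetapun's argument \cite{SS}. The alternative between a finite unavoidable family and a $\Pi^0_1$ class of partitions avoiding it was used for Weihrauch reductions to $\RT^2_2$ by Dzhafarov, Goh, Hirschfeldt, Patey and Pauly \cite{DGHPP}. Blocks with a constant color between them are the groupings of Patey and Yokoyama \cite{PY}. We also rely on Jockusch--Soare forcing \cite{JS}, on jump inversion \cite{BHK}, and on a variant of the ordinal notions of largeness of Ketonen and Solovay \cite{KS}.

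\section{Background}\label{sec:background}

For Weihrauch reducibility and its standard operations and problems we refer to \cite{BGP,SV}. The compositional product $f*g$ means ``first $g$, then $f$''. It is associative and monotone, and $f^{[m]}$ is the $m$-fold compositional product of $f$. We write $f\leC g$ if $f\leW g$ relative to some oracle, that is, via continuous functionals. Finite objects are identified with their codes.

An instance of $\fo f$ consists of an instance of $f$ and (an index for) a continuous functional that outputs a number on every name of a solution. The solutions are these numbers. Up to equivalence, $\fo f$ is the greatest problem with codomain $\N$ that reduces to $f$ \cite{DSY}.

Throughout the paper, $k\ge 2$ is fixed and identified with $\{0,\dots,k-1\}$. We write $\sqsubseteq$ for the prefix relation, and $E<F$ if every element of $E$ is below every element of $F$. Given $c\colon[\N]^n\to k$, a set $H$ is \emph{$t$-homogeneous} if $c$ is constantly $t$ on $[H]^n$. The coloring is \emph{stable} if $\lim_y c(E\cup\{y\})$ exists for all $E\in[\N]^{n-1}$. The problem $\RT^n_k$ asks for an infinite homogeneous set, and $\SRT^n_k$ is its restriction to stable colorings.

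We use the following known facts.
\begin{enumerate}
\item[(F1)] We have $f'\leW f*\Lim$ and $\WKL'\eqW\WKL*\Lim$. The problem $\WKL'$ is equivalent to finding a cluster point of a sequence in $2^\N$, and $\Ch_\ell'\eqW\RT^1_\ell$ \cite{BGM,BR}.
\item[(F2)] Given a nonempty $\Pi^0_1(x)$ subset of $2^\N$, the jump $x'$ uniformly computes $(x\oplus z)'$ for some member $z$ \cite{JS,BBP}. Hence $\Lim*\WKL\eqW\Lim$. By (F1), $\WKL'*\WKL\eqW\WKL'$ and $(\WKL')^{[m]}\leW\WKL*\Lim^{[m]}$.
\item[(F3)] For $n\ge2$, $\RT^n_k\leW\RT^{n-1}_k*\WKL'$ and $\SRT^n_k\leW\RT^{n-1}_k*\Lim$ \cite[Sec.\ 4]{BR}.
\end{enumerate}
We recall the reason for (F3), which goes back to \cite{Joc}. Let $d$ be a cluster point (in the stable case, the limit) of the sequence of functions $E\mapsto c(E\cup\{y\})$, $y\in\N$. From $c$ and $d$ one computes an infinite set $R$ such that $c(E\cup\{y\})=d(E)$ whenever $E\cup\{y\}\in[R]^n$ and $E<y$. It remains to solve $d$ on $R$.

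The next lemma is a form of Friedberg's jump inversion; see \cite[Thm.\ 11]{BHK}.

\begin{lemma}\label{lem:inversion}
For every oracle $O$ there is a continuous map $p\mapsto u(p)$ on $\N^\N$ such that $u(p)$ is a sequence converging to $p$ and $p\mapsto(u(p)\oplus O)'$ is continuous. Consequently, $f'\leC g*\Lim$ implies $f\leC g$.
\end{lemma}
\begin{proof}
Build $u=(u_s(x))_{s,x}$ by finite extensions. At step $e$, allow only extensions whose new values satisfy $u_s(x)=p(x)$ for $x<e$. If one of them puts $e$ into $(u\oplus O)'$, take the first such. Then add one more allowed value. The outcome of step $e$ depends only on $p{\restriction}e$ and decides whether $e\in(u\oplus O)'$.

For the last assertion, let the reduction be $O$-computable and run it on $u(p)$. The answer to its call to $\Lim$ is computable from $(u(p)\oplus O)'$, so it depends continuously on $p$.
\end{proof}

A \emph{history} is a sequence $p=(p_s)_{s\in\N}$ with $p_s\in k^s$. Histories form a compact space $\Hist$. A history is \emph{convergent} if $D(x):=\lim_s p_s(x)$ exists for all $x$. The letter $D$ always denotes the limit of the history under consideration.

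\begin{lemma}\label{lem:code}
Let $n\ge2$. From a name of a convergent history in the $(n-2)$-th jump of the representation, one can compute a stable $c\colon[\N]^n\to k$ whose infinite $t$-homogeneous sets are contained in $D^{-1}(t)$.
\end{lemma}
\begin{proof}
The name gives $c$ with $D(x_1)=\lim_{x_2}\cdots\lim_{x_n}c(x_1,\dots,x_n)$, where all the limits exist and values outside $k$ are replaced by $0$. Take these limits along the homogeneous set.
\end{proof}

\section{Stability in high dimension}\label{sec:collapse}

We first show that a side condition on $(n-1)$-tuples can be imposed on a homogeneous set without spending a color.

\begin{lemma}\label{lem:absorb}
Let $n\ge3$ and $c\colon[\N]^n\to k$. Let $G\subseteq[\N]^{n-1}$ be such that every infinite set has a subset in $G$. For $x_1<\dots<x_n$ put
\[
c^G(x_1,\dots,x_n)=\begin{cases}
0&\text{if }\{x_1,\dots,x_{n-1}\}\notin G,\\
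1&\text{if }\{x_1,\dots,x_{n-1}\}\in G\text{ and }\{x_2,\dots,x_n\}\notin G,\\
c(x_1,\dots,x_n)&\text{otherwise.}
\end{cases}
\]
From $G$ and an infinite $c^G$-homogeneous set one can uniformly compute an infinite $c$-homogeneous set $H$ with $[H]^{n-1}\subseteq G$. If $c$ and the characteristic function of $G$ are stable, then so is $c^G$.
\end{lemma}
\begin{proof}
Let $H_0$ be infinite and $c^G$-homogeneous. Search for $E\in G$ with $E\subseteq H_0$, and let $H=\{x\in H_0: E<x\}$.

If the color of $H_0$ is not $0$, the first case never occurs inside $H_0$, so $[H_0]^{n-1}\subseteq G$. If the color is $0$, the second case never occurs inside $H_0$. Given $E'\in[H]^{n-1}$, slide a window of $n-1$ consecutive elements along $E\cup E'$. The window starts in $G$ and never leaves $G$, so $E'\in G$.

In both cases $[H]^{n-1}\subseteq G$, and therefore $c$ agrees with $c^G$ on $[H]^n$. The assertion about stability is clear from the definition.
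\end{proof}

\begin{corollary}\label{cor:product}
For every $\ell$, $\RT^1_\ell\times\RT^3_k\leW\RT^3_k$.
\end{corollary}
\begin{proof}
Let $G$ consist of the pairs on which the instance of $\RT^1_\ell$ is constant.
\end{proof}

\begin{theorem}\label{thm:step}
For $n\ge4$, $\RT^n_k\eqW\RT^{n-1}_k*\WKL'$ and $\SRT^n_k\eqW\RT^{n-1}_k*\Lim$.
\end{theorem}
\begin{proof}
The left-to-right reductions are (F3). For the converse, we are given a sequence $(z_y)_{y\in\N}$ in $2^\N$ and a continuous functional $\Gamma$ such that $\Gamma(z)$ is a $k$-coloring of $[\N]^{n-1}$ for each cluster point $z$. We must find a cluster point $z$ and an infinite $\Gamma(z)$-homogeneous set.

For $E<y$ let $c(E\cup\{y\})=\Gamma(z_y)(E)$ if this computation gives a value below $k$ within $y$ steps, and let $c(E\cup\{y\})=0$ otherwise. Put $\{x_1<\dots<x_{n-1}\}$ in $G$ if $z_{x_2}{\restriction}x_1=z_{x_3}{\restriction}x_1$. This makes sense because $n\ge4$. By the pigeonhole principle, every infinite set has a subset in $G$.

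Let $H$ be given by Lemma~\ref{lem:absorb}, and let $t$ be its color under $c$. For $x<y<y'$ in $H$ we have $z_y{\restriction}x=z_{y'}{\restriction}x$. Thus $(z_y)_{y\in H}$ converges to a cluster point $z$ that we can compute. For $E\in[H]^{n-1}$ and all large $y\in H$ we have $\Gamma(z)(E)=c(E\cup\{y\})=t$. Hence $H$ is $\Gamma(z)$-homogeneous.

If $(z_y)$ converges, then $c$ and $G$ are stable, which proves the second equivalence.
\end{proof}

\begin{corollary}\label{cor:five}
For $n\ge5$, $\RT^n_k\eqW\SRT^n_k\eqW\RT^4_k*\Lim^{[n-4]}$.
\end{corollary}
\begin{proof}
Since $n-1\ge4$, Theorem~\ref{thm:step} and (F2) give
\[ \RT^{n-1}_k*\WKL\eqW\RT^{n-2}_k*\WKL'*\WKL\eqW\RT^{n-2}_k*\WKL'\eqW\RT^{n-1}_k. \]
Therefore $\RT^n_k\eqW\RT^{n-1}_k*\WKL*\Lim\eqW\RT^{n-1}_k*\Lim\eqW\SRT^n_k$. The last equivalence in the statement follows by induction.
\end{proof}

\section{Reductions to Ramsey's theorem for pairs}\label{sec:schemes}

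By jump inversion, all our separations will come down to the analysis of reductions that receive a convergent history, make a choice in a compact space, and then use $\RT^2_k$ to find a value that $D$ takes infinitely often. Intuitively, such a reduction has no color to spare, so it cannot withdraw too many of its tentative answers at once. This section makes that precise.

\subsection{Frames}

Let $\sigma$ be a finite initial segment of a history and let $a\in k^{<\N}$ with $|a|\le|\sigma|$. The \emph{box} $[\sigma,a]$ is the closed set of histories $p\sqsupseteq\sigma$ such that $a\sqsubseteq p_s$ for all $s\ge|\sigma|$. Convergent histories are dense in every box.

Let $K$ be a compact metric space. A \emph{frame with promise $a$} is a closed set $C\subseteq\Hist\times K$ whose projection to $\Hist$ is a box $[\sigma,a]$. A \emph{subframe} is a frame contained in $C$ whose promise extends $a$. By shrinking the box we can extend the promise in any way we wish. By density and compactness, a closed subset of $[\sigma,a]\times K$ is a frame as soon as it has a nonempty fiber over each convergent history in the box.

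A point $\omega=(p,z)\in C$ is \emph{valid} if $p$ is convergent. Every frame has valid points. A property of valid points is \emph{open} if it is the trace of an open subset of $\Hist\times K$. A frame \emph{forces} a property if all its valid points have it, and \emph{decides} the property if it forces either the property or its negation.

\begin{lemma}\label{lem:generic}
Let $C$ be a frame with promise $a$.
\begin{enumerate}
\item Each open property is decided by a subframe with promise $a$.
\item Fix $j<k$ and countably many open properties. There are subframes $C_0\supseteq C_1\supseteq\cdots$, where $C_i$ has promise $aj^i$, such that each of these properties is decided by almost all $C_i$. Their intersection contains a valid point, at which $D=aj^\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the property be given by the open set $U$. If $C\setminus U$ projects onto the box of $C$, it is the required subframe. Otherwise the fiber of $C$ over some $p$ in the box lies in $U$. By compactness, $C\cap([\sigma',a]\times K)\subseteq U$ for a long enough $\sigma'\sqsubseteq p$.

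(2) Alternate between applying (1) and extending the promise, and use compactness.
\end{proof}

We call a point as in (2) \emph{$j$-generic} for $C$. The countable family is always understood to contain all the open properties occurring in the argument at hand. Note that
\begin{equation}\label{eq:dense}
\parbox{0.85\textwidth}{a property in the family holds at the generic point whenever infinitely many $C_i$ contain a valid point that has it.}
\end{equation}

\subsection{Schemes}

\begin{definition}
A \emph{scheme} on a frame assigns to each valid point a coloring $c\colon[\N]^2\to k$, an infinite set $R$, and a set of \emph{marks} $(F,t,j,\lambda)$. Here $F$ is a nonempty finite $t$-homogeneous set, $j<k$, and the \emph{label} $\lambda$ is a finite object. A mark is \emph{extendible} if $F\cup H$ is $t$-homogeneous for some infinite $H\subseteq R$. We require the following.
\begin{enumerate}
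\item[(S1)] The properties ``$c(x,y)=t$'', ``$y\in R$'' and ``$\mu$ is a mark'' are open.
\item[(S2)] Every infinite $t$-homogeneous subset of $R$ includes the set $F$ of some mark $(F,t,j,\lambda)$. Such a mark is necessarily extendible.
\item[(S3)] If $(F,t,j,\lambda)$ is extendible, then $D^{-1}(j)$ is infinite.
\end{enumerate}
\end{definition}

For example, take a problem whose instances are the convergent histories and whose solutions are certain pairs $(j,\lambda)$ with $D^{-1}(j)$ infinite. A continuous reduction of it to $\RT^2_k$ yields a scheme with $R=\N$ and $K$ a singleton. A tuple $(F,t,j,\lambda)$ is a mark if $|F|\ge2$, $F$ is $t$-homogeneous, and the backward functional outputs $(j,\lambda)$ after reading the characteristic function of $F$ no further than $\max F$. If the mark is extendible, then $(j,\lambda)$ is a solution.

A scheme restricts to subframes. It also lifts to any frame obtained by adding compact coordinates to $z$ and imposing closed conditions on them.

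Fix a scheme. A \emph{reservoir} assigns to each valid point a set $Y\subseteq R$, in such a way that each property ``$y\in Y$'' is open. For $b\in k^{<\N}$ we define the reservoir
\[ Y[b]=\{y\in Y: y\ge|b|\text{ and }c(x,y)=b(x)\text{ for all }x<|b|\}. \]
A reservoir $Y$ is \emph{persistent} on a frame if no subframe forces $Y\subseteq[0,N)$, for any $N$. In that case $Y$ is infinite at all generic points of all subframes. The reservoir $R$ is always persistent.

Suppose that a persistent $Y$ is covered, apart from a fixed finite set, by finitely many reservoirs. Then one of them is persistent on some subframe, since otherwise we could force bounds on them one after another. We refer to this as \emph{splitting}.

\begin{lemma}\label{lem:rigid}
Let a scheme on $C$ be given, let finitely many reservoirs $R_i$ cover $R$, and let $m\in\N$. There are an index $i$, a string $b$ with $|b|\ge m$, a subframe $C^*$ and a permutation $\pi$ of $k$ such that:
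\begin{enumerate}
\item $Y=R_i[b]$ is persistent on $C^*$;
\item at every valid point of $C^*$ where $D$ is eventually $j$, all infinite homogeneous subsets of $Y$ have color $\pi(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By splitting, we can fix $i$ for which there are pairs $(C',b)$ such that $C'$ is a subframe, $|b|\ge m$, and $R_i[b]$ is persistent on $C'$. For such a pair, let $\Sigma(C',b)$ be the set of all $(t,j)$ for which $C'$ forces the existence of a mark $(F,t,j,\lambda)$ with $F\subseteq[0,|b|)$ and $b\equiv t$ on $F$. This set can only grow when we shrink $C'$ or extend $b$. Choose $(C^*,b)$ so that $\Sigma=\Sigma(C^*,b)$ is maximal, and let $Y=R_i[b]$. By (S3),
\begin{equation}\label{eq:secure}
\parbox{0.85\textwidth}{if $(t,j)\in\Sigma$, then $D^{-1}(j)$ is infinite at every valid point of $C^*$ at which $Y$ has an infinite $t$-homogeneous subset.}
\end{equation}

Fix $j$. Say that $t$ is \emph{reserved for $j$} if $(t,j')\notin\Sigma$ for all $j'\ne j$. We show that $(t,j)\in\Sigma$ for some $t$ reserved for $j$.

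Work at a $j$-generic point of $C^*$. Let $T$ be the tree of those $b'\sqsupseteq b$ for which $R_i[b']$ is infinite, and let $f$ be a path through $T$. Choose $x_0<x_1<\cdots$ in $Y$ with $x_{l+1}\in R_i[f{\restriction}(x_l+1)]$. Then $c(x_l,x_{l'})=f(x_l)$ for $l<l'$. So for some $t$ there is an infinite $t$-homogeneous $H\subseteq Y$ with $f\equiv t$ on $H$. Since $D$ is eventually $j$, \eqref{eq:secure} shows that $t$ is reserved for $j$. By (S2) and (S3) there is a mark $(F,t,j,\lambda)$ with $F\subseteq H$.

By K\"onig's lemma there is $m'\ge|b|$ such that each $b'\in T$ of length $m'$ is constantly $t$ on the set $F\subseteq[0,m')$ of a mark $(F,t,j,\lambda)$, with $t$ reserved for $j$. A late enough frame of the generic sequence forces these finitely many tuples to be marks. It also forces a bound on $R_i[b']$ for every $b'\sqsupseteq b$ of length $m'$ outside $T$. By splitting, $R_i[b']$ is persistent on a subframe $C'$ of this frame for some $b'\sqsupseteq b$ of length $m'$, and necessarily $b'\in T$. Thus $(t,j)\in\Sigma(C',b')$ for some $t$ reserved for $j$. By maximality, $(t,j)\in\Sigma$.

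Let $\pi(j)$ be such a $t$. Then $\pi$ is injective, hence a permutation. Suppose that $Y$ has an infinite homogeneous subset of color $\pi(j')$ at a valid point of $C^*$. By \eqref{eq:secure}, $D^{-1}(j')$ is infinite there. This proves (2).
\end{proof}

In particular, at a $j$-generic point of any subframe of $C^*$, the set $Y$ has an infinite $\pi(j)$-homogeneous subset. Hence it includes the set $F$ of an extendible mark $(F,\pi(j),j,\lambda)$.

\subsection{Traps}

A function $b\colon\N\to k$ \emph{avoids} a set of tuples $(F,t,j,\lambda)$ if no member of the set has $b\equiv t$ on $F$. A \emph{trap} is a finite set of tuples that no function avoids. By compactness, a set that includes no trap is avoided by some function.

\begin{lemma}\label{lem:trap}
If a frame forces all members of a trap to be marks, then one of them is extendible at some valid point of the frame.
\end{lemma}
\begin{proof}
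Apply Lemma~\ref{lem:rigid} to the trivial cover, with $m$ above all the sets in the trap. Some member $(F,t,j,\lambda)$ of the trap has $b\equiv t$ on $F$. At a $\pi^{-1}(t)$-generic point of $C^*$, the set $R[b]$ has an infinite $t$-homogeneous subset $H$, and $F\cup H$ is $t$-homogeneous.
\end{proof}

When the labels are finite sets, we say that a partial function $a$ from $\N$ to $k$ \emph{refutes} $(F,t,j,E)$ if $a(s)$ is defined and different from $j$ for some $s\in E$.

\begin{lemma}\label{lem:avoid}
Consider a scheme on a frame $C$ with empty promise, in which every extendible mark $(F,t,j,E)$ satisfies $E\subseteq D^{-1}(j)$. Then some subframe with empty promise forces that there is no trap of marks all refuted by the same partial function.
\end{lemma}
\begin{proof}
Consider the traps $T$ whose members are all refuted by one partial function. This function can be taken to be a string $a_T$. Let $U_T$ be an open set expressing that all members of $T$ are marks. If $C\setminus\bigcup_TU_T$ projects onto the box of $C$, we are done.

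Otherwise, by compactness, some subframe with empty promise is covered by finitely many $U_T$. Deciding them in turn by Lemma~\ref{lem:generic}(1), we get a subframe with empty promise that forces one of them, say $U_T$. Extend the promise to $a_T$. By Lemma~\ref{lem:trap}, some member of $T$ is extendible at a valid point where $a_T\sqsubseteq D$. This contradicts the hypothesis on extendible marks.
\end{proof}

We conclude with a purely combinatorial observation.

\begin{lemma}\label{lem:blocks}
Let $c\colon[\N]^2\to k$, and let $F_0<F_1<\cdots$ be nonempty finite sets such that $c(x,\cdot)$ is constant on $F_{i'}$ whenever $x\in F_i$ and $i<i'$. Suppose that all infinite homogeneous subsets of $\bigcup_iF_i$ have color $t$. Then there is an infinite subsequence in which $c(x,y)=t$ whenever $x$ and $y$ lie in different blocks.
\end{lemma}
\begin{proof}
By a diagonal argument, pass to a subsequence in which, for each $x$ in a block, $c(x,y)$ has the same value $f(x)$ for all $y$ in later blocks. If infinitely many blocks contained an $x$ with $f(x)\ne t$, we would obtain an infinite homogeneous set of a color other than $t$. Discard the finitely many blocks that do.
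\end{proof}

\section{Triples and quadruples}\label{sec:low}

The witness for triples asks for a choice among $k+1$ values on top of the choice of a color.

\begin{theorem}\label{thm:three}
$\fo{\RT^3_k}\nleC\SRT^3_k$.
\end{theorem}
\begin{proof}
Let $\mathsf{Q}$ be the following problem. An instance consists of a convergent history $p$ and a nonempty $A\subseteq k+1$, given by an enumeration $w$ of its complement. A solution is a pair $(j,v)$ with $D^{-1}(j)$ infinite and $v\in A$. By (F1), Lemma~\ref{lem:code} and Corollary~\ref{cor:product}, the first-order problem $\mathsf{Q}'$ reduces to $\RT^3_k$. By (F3) and Lemma~\ref{lem:inversion}, it suffices to show that $\mathsf{Q}\nleC\RT^2_k$.

Suppose that there is a reduction. For each $w$ it yields a scheme with marks $(F,t,j,v)$. Let $w_*$ enumerate nothing.

We claim that, for every convergent $p$ and every $v\le k$, the marks at $(p,w_*)$ with label different from $v$ include no trap. Such a trap would already be determined by finite initial segments $\sigma$ of $p$ and $\varrho$ of $w_*$. Extend $\varrho$ to a name $w$ of $\{v\}$. Lemma~\ref{lem:trap}, applied to the scheme for $w$ on $[\sigma,\emptyset]$, would then give an extendible mark with an incorrect label.

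So we can lift the scheme for $w_*$ to the frame of all $(p,b_0,\dots,b_k)$ in which each $b_v\in k^\N$ avoids the marks with label different from $v$. Cover $\N$ by the sets on which $(b_0,\dots,b_k)$ is constant, and apply Lemma~\ref{lem:rigid}. Let $(t_0,\dots,t_k)$ be the constant value on the resulting $Y$. There are $v_1\neq v_2$ with $t_{v_1}=t_{v_2}=:t$. At a $\pi^{-1}(t)$-generic point there is a mark $(F,t,j,v)$ with $F\subseteq Y$. Both $b_{v_1}$ and $b_{v_2}$ are constantly $t$ on $F$, so $v=v_1$ and $v=v_2$, a contradiction.
\end{proof}

By Corollary~\ref{cor:product}, one such choice can be added to a coloring of triples at no cost. For quadruples we therefore use infinitely many choices, and let $D$ determine which of them may be answered.

\begin{theorem}\label{thm:four}
$\fo{\RT^4_k}\nleC\SRT^4_k$.
\end{theorem}
\begin{proof}
Let $\mathsf{P}$ be the following problem. An instance consists of a sequence $u$ converging to a convergent history, and a sequence $(A_x)_{x\in\N}$ of nonempty subsets of $k+1$, given by an enumeration $w$ of their complements. A solution is a triple $(j,x,v)$ with $D^{-1}(j)$ infinite, $D(x)=j$ and $v\in A_x$. Lemma~\ref{lem:code} gives $\mathsf{P}\leW\RT^3_k\times\WKL$. Hence the first-order problem $\mathsf{P}'$ reduces to $\RT^3_k*\WKL*\Lim\eqW\RT^4_k$. By (F3) and Lemma~\ref{lem:inversion}, it suffices to show that $\mathsf{P}\nleC\RT^3_k$.

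Suppose that there is a reduction, computable in an oracle $O$. Let $c$ be the coloring of triples produced from $(u,w)$. Call $(F,t,j,x,v)$ an \emph{answer} if $|F|\ge3$, $F$ is $t$-homogeneous for $c$, and the backward functional outputs $(j,x,v)$ after reading the characteristic function of $F$ no further than $\max F$. The answers are uniformly c.e.\ in $u\oplus w\oplus O$. Every infinite homogeneous set has an initial segment that occurs in an answer. If $F$ is an initial segment of an infinite $t$-homogeneous set, then $(j,x,v)$ is a solution. An answer is \emph{wrong} if $v\notin A_x$.

A function $e\colon[\N]^2\to\ell\times k$ \emph{accepts} an answer if it is constant on $[F]^2$ with value in $\ell\times\{t\}$. A set of answers is \emph{$\ell$-unavoidable} if every such $e$ accepts one of its members. By compactness, it then has a finite $\ell$-unavoidable subset.

We compute $w$ from $u\oplus O$ by a procedure with states $(\ell,m)$, starting in state $(1,0)$. In state $(\ell,m)$ we enumerate nothing until, for some $v\le k$, a finite $\ell$-unavoidable set of answers appears, all of which have $x\ge m$ and last entry different from $v$. We then take $m'$ above all these $x$, shrink $A_x$ to $\{v\}$ for $m\le x<m'$, and move to state $(\ell+1,m')$. This makes all those answers wrong.

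For $p\in\Hist$, let $u=u(p)$ be given by Lemma~\ref{lem:inversion}, and let $w$ be as above. If $p$ is convergent, then $(u,w)$ is an instance of $\mathsf{P}$. The set of $p$ for which the procedure stays forever in a given state is clopen. We distinguish two cases, and build a scheme in each.

\medskip\noindent\emph{Case 1: for every $p$, the procedure leaves every state that it enters.}
Call $X\subseteq\N$ \emph{heavy} if the wrong answers with $F\subseteq X$ are $\ell$-unavoidable for every $\ell$. Thus $\N$ is heavy.

If a heavy set is partitioned into finitely many pieces, then one piece is heavy. Indeed, let $\chi(y)$ be the index of the piece containing $y$, and suppose that $e_i$ witnesses that piece $i$ is not heavy. Color a pair $y<y'$ by $(\chi(y),\chi(y'),e_{\chi(y)}(y,y'))$, keeping the $k$-valued coordinate last. Since $|F|\ge3$, an answer accepted by this coloring has $F$ inside a single piece $i$, and is accepted by $e_i$. So no wrong answer inside the heavy set is accepted, which is absurd. In particular, finite sets are not heavy.

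By K\"onig's lemma, for convergent $p$ there is $d\colon[\N]^2\to k$ such that all the sets
\[ X_N=\{y\ge N: c(x,x',y)=d(x,x')\text{ for all }x<x'<N\} \]
are heavy. For fixed $N$, $\ell$ and $d{\restriction}[N]^2$, the required unavoidability is a $\Sigma^0_1$ statement about $u\oplus O$, hence a clopen condition on $p$. So these pairs $(p,d)$ are the valid points of a frame.

At a valid point we search for wrong answers with sets $F_0<F_1<\cdots$ and colors $t_0,t_1,\dots$ as follows. Let $N_0=0$ and $N_{i+1}=\max F_i+1$. We require that $F_i\subseteq X_{N_i}$, that $F_i$ be $t_i$-homogeneous for $d$, and that $d(x,\cdot)$ be constant on $F_i$ for each $x<N_i$. Such an answer exists: apply the heaviness of $X_{N_i}$ to the coloring
\[ (y,y')\mapsto\bigl(d(\cdot,y){\restriction}N_i,\ d(\cdot,y'){\restriction}N_i,\ d(y,y')\bigr). \]

Consider the scheme with coloring $d$ and $R=\bigcup_iF_i$, whose marks are the answers with $F$ also $t$-homogeneous for $d$. To check (S2), thin an infinite $d$-homogeneous subset of $R$ to at most one element per block. The result is $c$-homogeneous with the same color. Similarly, if a mark is extendible, thin the witnessing set to at most one element per block, using only blocks with $N_i>\max F$. Then $F$ is an initial segment of an infinite $t$-homogeneous set for $c$. So extendible marks give solutions. This proves (S3), and shows that wrong answers are never extendible.

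Cover $R$ by the reservoirs $R_t=\bigcup\{F_i:t_i=t\}$ and apply Lemma~\ref{lem:rigid}, obtaining $Y=R_t[b]$ and $\pi$. Work at a $\pi^{-1}(t)$-generic point. There $Y$ is infinite, and all its infinite homogeneous subsets have color $t$. A block with $N_i\ge|b|$ is either contained in $Y$ or disjoint from it, so $Y$ includes infinitely many blocks, all with $t_i=t$. Pass to the subsequence given by Lemma~\ref{lem:blocks}. Its first block, together with one element from each later block, is $t$-homogeneous for $d$. Thus a wrong answer is extendible, a contradiction.

\medskip\noindent\emph{Case 2: for all $p$ in some box $[\sigma,\emptyset]$, the procedure stays forever in the same state $(\ell,m)$.}
For such $p$ and each $v\le k$, there is $e_v\colon[\N]^2\to\ell\times k$ that accepts no answer with $x\ge m$ and last entry different from $v$. The tuples $e=(e_0,\dots,e_k)$ of such functions form a nonempty $\Pi^0_1(u\oplus O)$ class. By (F2), we can choose $e$ so that $(u\oplus O\oplus e)'$ depends continuously on $p$.

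A value $\eta$ of $e$ has $k+1$ coordinates in $k$. Let $\tau(\eta)$ be a color that occurs in two of them. The last entry of an answer differs from at least one of the two corresponding indices, so
\begin{equation}\label{eq:short}
\text{if $e\equiv\eta$ on $[F]^2$ and $(F,\tau(\eta),j,x,v)$ is an answer, then $x<m$.}
\end{equation}

Let $(d,\varepsilon)$ range over the cluster points of the sequence $y\mapsto(c(\cdot,\cdot,y),e(\cdot,y))$. Being a cluster point is a conjunction of $\Sigma^0_1(u\oplus O\oplus e)$ statements, each involving finitely many values of $(d,\varepsilon)$. We therefore get a frame with empty promise. As in (F3), at each valid point we compute an infinite set $R$ such that
\[ c(r,r',r'')=d(r,r')\quad\text{and}\quad e(r,r')=\varepsilon(r)\qquad\text{for }r<r'<r''\text{ in }R. \]
Take the coloring $d$, and let $(F,t,j,\{x\})$ be a mark if $F\subseteq R$, $F$ is $t$-homogeneous for $d$, and $(F,t,j,x,v)$ is an answer for some $v$. Subsets of $R$ that are $t$-homogeneous for $d$ are also $t$-homogeneous for $c$. So this is a scheme, and its extendible marks satisfy $D(x)=j$.

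Pass to the subframe given by Lemma~\ref{lem:avoid}. For $i<k$, let $a_i=1^mi^\infty$, and add a coordinate $b_i\in k^\N$ that avoids the marks refuted by $a_i$. Then extend the promise to $0^m$. Cover $R$ by the sets on which $(\varepsilon,b_0,\dots,b_{k-1})$ is constant, and apply Lemma~\ref{lem:rigid}. Let $(\eta,t_0,\dots,t_{k-1})$ be the constant value on $Y$.

Fix $i<k$ and let $j=\pi^{-1}(t_i)$. At a $j$-generic point there is an extendible mark $(F,t_i,j,\{x\})$ with $F\subseteq Y$. As $b_i\equiv t_i$ on $F$, this mark is not refuted by $a_i$. Hence $a_i(x)=j=D(x)$. Since $a_i$ and $D$ differ everywhere below $m$, we get $x\ge m$ and $j=i$. Thus $t_i=\pi(i)$ for all $i$, and so $t_i=\tau(\eta)$ for some $i$. The mark just found for this $i$ contradicts \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Corollary~\ref{cor:five} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Item (3) fails for $n=2$ by \cite[Sec.\ 7.1]{SV}, and for $n=3,4$ by Theorems~\ref{thm:three} and~\ref{thm:four}.
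\end{proof}

\begin{remark}
The problem $\mathsf{P}$ reduces to $\RT^2_k*\Lim$, but not to $\RT^3_k$. Hence both equivalences of Theorem~\ref{thm:step} fail for $n=3$.
\end{remark}

\section{A transfinite hierarchy}\label{sec:hierarchy}

In this section a \emph{tree} is a nonempty family $S$ of finite subsets of $\N$ that is closed under initial segments. It is \emph{well-founded} if every infinite set has an initial segment outside $S$. In that case we put, for $F\in S$,
\[ \rk(F)=\sup\{\rk(F\cup\{x\})+1: F<x,\ F\cup\{x\}\in S\}, \]
and we call $\rk(\emptyset)$ the \emph{rank} of $S$.

\begin{definition}
An instance of $\PH^n_k$ is a pair $(c,S)$, where $c\colon[\N]^n\to k$ and $S$ is a well-founded tree, given by its characteristic function. A solution is a pair $(t,F)$ such that $F\notin S$ is a finite initial segment of an infinite $t$-homogeneous set. The problem $\SPH^n_k$ is the restriction to stable colorings. The problems $\PH^n_k(\alpha)$ and $\SPH^n_k(\alpha)$ are the restrictions to trees of rank at most $\alpha$.
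\end{definition}

\begin{proposition}\label{prop:ph}
$\fo{\RT^n_k}\eqW\PH^n_k$ and $\fo{\SRT^n_k}\eqW\SPH^n_k$.
\end{proposition}
\begin{proof}
The problem $\PH^n_k$ is first-order and reduces to $\RT^n_k$. Conversely, take a coloring $c$ and a functional that halts on all its infinite homogeneous sets. Let $S$ consist of $\emptyset$ and the finite homogeneous sets $F$ on which the functional does not halt within $\max F$ steps, reading no further than $\max F$. This is a well-founded tree, and the functional returns a correct value on the set $F$ of any solution to $(c,S)$. Neither reduction changes the coloring.
\end{proof}

\begin{theorem}\label{thm:strict}
For $n\ge2$ and $\alpha<\omega_1$, $\SPH^n_k(\alpha+1)\nleC\PH^n_k(\alpha)$.
\end{theorem}

We first describe the idea for two colors. We let $D$ look like $1$ again and again, collecting blocks that each give an answer of color $1$. Each of these answers can be refuted by setting a single value of $D$ to $0$. Because the rank is at most $\alpha$, a small number of blocks suffices for all their transversals to give answers of color $0$. Those answers, however, claim that $D$ is $0$ on a set that is not small. So all the answers can be refuted at once, and together they form a trap.

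\begin{proof}
Fix an injection $\nu\colon\alpha+1\to\N$. Call $\{x_1<\dots<x_r\}$ \emph{small} if there are ordinals $\alpha\ge\gamma_1>\dots>\gamma_r$ with $\nu(\gamma_i)\le x_i$ for all $i$. Subsets of small sets are small. For a nonempty small set there is a largest possible value of $\gamma_r$, and this value decreases along proper end extensions. Hence the small sets form a tree of rank at most $\alpha+1$.

Let $\mathsf{L}$ be the following problem: given a convergent history, find $(j,E)$ such that $D^{-1}(j)$ is infinite and $E$ is a finite subset of it that is not small. By Lemma~\ref{lem:code}, $\mathsf{L}^{(n-2)}\leC\SPH^n_k(\alpha+1)$.

The proof of (F3) shows that $\PH^r_k(\alpha)\leW\PH^{r-1}_k(\alpha)*\WKL'$ for $r\ge3$, because pulling a tree back along the enumeration of an infinite set does not increase its rank. By (F2),
\[ \PH^n_k(\alpha)\leW\PH^2_k(\alpha)*\WKL*\Lim^{[n-2]}. \]
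If the theorem fails, then $n-2$ applications of Lemma~\ref{lem:inversion} give
\[ \mathsf{L}\leC\PH^2_k(\alpha)*\WKL. \]

This reduction yields a scheme with $R=\N$ on a frame with empty promise. Its valid points are the pairs $(p,z)$ in which $p$ is convergent and $z$ solves the instance of $\WKL$. At each of them we have a coloring $c$ and a tree $S$ of rank at most $\alpha$. The tuple $(F,t,j,E)$ is a mark if $F\notin S$, $F$ is $t$-homogeneous, and the backward functional returns $(j,E)$ on $z$ and $(t,F)$. For an extendible mark, $(j,E)$ is a solution of $\mathsf{L}$.

Pass to the subframe given by Lemma~\ref{lem:avoid}. Then apply Lemma~\ref{lem:rigid} to the trivial cover, obtaining $C^*$, $Y$ and $\pi$. After renaming the colors of $c$, we may assume that $\pi$ is the identity. Let $a_0$ be the promise of $C^*$, and let $\bar a$ be a string of the same length that differs from $a_0$ at every position. On $C^*$, an extendible mark whose label meets $[0,|a_0|)$ is refuted by $\bar a$. Together with Lemma~\ref{lem:rigid}(2), this gives the following.

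\begin{enumerate}
\item[$(\star)$] Suppose that $D=a_0a_1j^\infty$ at a valid point of $C^*$, where $j$ does not occur in $a_1$. Then every infinite subset of $Y$ includes the set $F$ of an extendible mark $(F,j,j,E)$. Moreover, every extendible mark is refuted by $\bar a$ or has a label $E$ with $\min E\ge|a_0a_1|$.
\end{enumerate}

Let $J\subseteq k$ and $m\ge|a_0|$. A finite $X\subseteq Y$ is a \emph{$(J,m)$-set} if there is a finite partial function $a$ from $[m,\infty)$ to $J$ with the following property: every $b\colon X\to J$ is constantly $t$ on $F$ for some mark $(F,t,j,E)$ that has $F\subseteq X$ and is refuted by $\bar a\cup a$. The existence of a $(J,m)$-set above a given number is an open property.

\begin{claim}
Let $J=\{0,\dots,h\}$ with $1\le h<k$. Let $C'$ be a subframe of $C^*$ with promise $a_0a_1$, where no element of $J$ occurs in $a_1$, and let $m=|a_0a_1|$. Then for every $N$ there is a $(J,m)$-set above $N$ at some valid point of $C'$.
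\end{claim}

For $J=k$ and $C'=C^*$, the claim gives a trap of marks refuted by a single partial function. This contradicts our use of Lemma~\ref{lem:avoid}. It remains to prove the claim, which we do by induction on $h$.

\medskip\noindent\emph{The case $h=1$.}
For $N',r,i\in\N$, consider the following open property.
\begin{quote}
There is a finite $X\subseteq Y$ above $N'$ such that every $r$-coloring of $X$ is constant on the set $F\subseteq X$ of some mark $(F,1,1,E)$ that is refuted by $\bar a$ or has $\min E\ge m+i$.
\end{quote}
Take any subframe of $C'$ with promise $a_0a_10^{i'}$, where $i'\ge i$. At a $1$-generic point of that subframe, $Y$ is infinite, and the property holds by $(\star)$, the pigeonhole principle and compactness. By \eqref{eq:dense}, all these properties hold at a $0$-generic point of $C'$. We now work at this point, where $D=a_0a_10^\infty$.

Choose $F_0<F_1<\cdots$ in $Y$ above $N$ recursively. Given $N'>N$ above the earlier blocks, apply the property with parameter $i$ to the coloring $y\mapsto c(\cdot,y){\restriction}N'$. We obtain a mark $(F_i,1,1,E_i)$ such that $c(x,\cdot)$ is constant on $F_i$ for every $x$ in an earlier block. We also obtain $s_i\ge m+i$ such that this mark is refuted by $\bar a\cup\{s_i\mapsto0\}$: take $s_i=m+i$ if $\bar a$ already refutes it, and $s_i=\min E_i$ otherwise. By Lemma~\ref{lem:blocks}, after passing to a subsequence we may assume that $c(x,y)=0$ whenever $x$ and $y$ lie in different blocks. We still have $s_i\to\infty$.

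A \emph{transversal} of a sequence of blocks is a set consisting of one element from each of them. We choose indices $i_1<i_2<\cdots$ and ordinals $\gamma_1>\gamma_2>\cdots$, starting with $\gamma_1=\alpha$. Suppose that every transversal of $F_{i_1},\dots,F_{i_{r-1}}$ that lies in $S$ has rank at most $\gamma_r$. Choose $i_r$ so large that $s_{i_r}\ge\nu(\gamma_r)$ and $s_{i_r}$ exceeds $s_{i_1},\dots,s_{i_{r-1}}$. If no transversal of $F_{i_1},\dots,F_{i_r}$ lies in $S$, stop. Otherwise let $\gamma_{r+1}<\gamma_r$ be the largest rank of such a transversal.

The process stops at some $r$, and the set $Z=\{s_{i_1},\dots,s_{i_r}\}$ is small. Each transversal $G$ of $F_{i_1},\dots,F_{i_r}$ lies outside $S$ and extends to an infinite $0$-homogeneous set through the later blocks. So there is an extendible mark $(G,0,0,E_G)$. The set $E_G$ is not small, and hence $E_G\not\subseteq Z$.

Let $a$ be $0$ on $Z$, and $1$ on all other elements of $\bigcup_GE_G$ that are at least $m$. Then $\bar a\cup a$ refutes the marks of the blocks $F_{i_1},\dots,F_{i_r}$. By $(\star)$, it also refutes the marks of all their transversals. A function from $X=F_{i_1}\cup\dots\cup F_{i_r}$ to $\{0,1\}$ is either constantly $1$ on a block or constantly $0$ on a transversal. Thus $X$ is a $(\{0,1\},m)$-set.

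\medskip\noindent\emph{The case $h>1$.}
Let $J^-=J\setminus\{h\}$, and work at an $h$-generic point of $C'$. The frames of the generic sequence have promises $a_0a_1h^i$, so the induction hypothesis applies to them. By \eqref{eq:dense}, at our point there are $(J^-,m')$-sets above $N'$ for all $m'\ge m$ and all $N'$. Choose $(J^-,m)$-sets $X_0<X_1<\cdots$ above $N$ whose witnessing partial functions have pairwise disjoint domains.

By $(\star)$, every transversal of this infinite sequence includes the set $F$ of an extendible mark $(F,h,h,E)$. By K\"onig's lemma, there is $r$ such that the same holds for every transversal of $X_0,\dots,X_r$. Fix one such mark for each of these finitely many transversals.

Let $a$ be the union of the witnessing functions for $X_0,\dots,X_r$, extended by $0$ to the remaining elements of the chosen labels that are at least $m$. The function $a$ never takes the value $h$, and the chosen labels are nonempty. So, by $(\star)$, $\bar a\cup a$ refutes all the chosen marks. A function from $X_0\cup\dots\cup X_r$ to $J$ either maps some $X_i$ into $J^-$ or is constantly $h$ on a transversal. Hence $X_0\cup\dots\cup X_r$ is a $(J,m)$-set. This proves the claim and the theorem.
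\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The trees of rank at most $\alpha$ form a Borel set. For $\alpha<\beta$, the problem $\PH^n_k(\alpha)$ is a restriction of $\PH^n_k(\beta)$, and likewise in the stable case. So (1) follows from Proposition~\ref{prop:ph} and Theorem~\ref{thm:strict}.

Suppose that $g$ has analytic domain and reduces to $\PH^n_k$ or to $\SPH^n_k$. The trees produced by the forward functional form an analytic set of well-founded trees. By the boundedness theorem \cite[Sec.\ 31.A]{Kec}, their ranks are bounded by some $\alpha<\omega_1$. The same functionals therefore reduce $g$ to $\PH^n_k(\alpha)$ or to $\SPH^n_k(\alpha)$, respectively. This proves (2).

A problem $g$ as in (3) would now give $\SPH^n_k(\alpha+1)\leC g\leC\PH^n_k(\alpha)$ for some $\alpha$, against Theorem~\ref{thm:strict}. These arguments apply equally to $\leW$ and to $\leC$.
\end{proof}

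\begin{corollary}
For $n,k\ge2$, neither $\fo{\RT^n_k}$ nor $\fo{\SRT^n_k}$ is Weihrauch equivalent to a problem built from $\mathsf{LPO}$, $\Ch_\ell$, $\Ch_\N$ and $\mathsf{TC}_\N$ by finitely many jumps, joins, meets, products, compositional products and finite parallelizations.
\end{corollary}
\begin{proof}
The listed problems are first-order, and have Borel domain and Borel graph on names. Each of the operations preserves these properties. For $f*g$, use the representative in which a functional receives the canonical name of a solution of $g$; its domain and graph then involve only quantifiers over numbers. Now apply Theorem~\ref{thm:B}(3).
\end{proof}

\section{Conclusions}

For a fixed number of colors, stability weakens the first-order part of Ramsey's theorem in dimensions two, three and four. From dimension five on it has no effect even on the full problem, and each further dimension adds exactly one application of $\Lim$ (Corollary~\ref{cor:five}). In every dimension $n\ge2$, the problems with analytic domain below the first-order part have a cofinal chain of length $\omega_1$, and hence no greatest element.

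The witnesses in Section~\ref{sec:low} have Borel domain. So for $n=3,4$ the failure of Theorem~\ref{thm:A}(3) is already visible at a countable level of the hierarchy. We have not located that level.

\begin{open}
For $n=3,4$, what is the least $\alpha$ such that $\PH^n_k(\alpha)\not\leW\SRT^n_k$?
\end{open}

Our proof of Theorem~\ref{thm:strict} uses the freedom to recolor individual elements of $D$ independently. This freedom is restricted for consequences of $\RT^2_2$ that concern orders.

\begin{open}
Are the first-order parts of the ascending/descending sequence principle and of the chain/antichain principle equivalent to problems with Borel domain?
\end{open}

\end{document}
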